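\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Monotonicity of the Speed in the Progeny Distribution]{A Short Proof that the Speed of a Biased Walk on a Galton-Watson Tree without Leaves Increases with the Progeny Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60K37; 60J80; 60G50}
\keywords{Biased random walk, Galton-Watson tree, speed, stochastic domination.}

\begin{abstract}
Let $P_1\neq P_2$ be progeny distributions on the positive integers, with $P_1$ stochastically larger. Mehrdad, Sen and Zhu proved that the $\beta$-biased random walk is strictly faster on GW$(P_1)$ than on GW$(P_2)$ once $\beta$ exceeds a threshold, which depends on the two laws and is larger than $23/4$. We give a short elementary proof that works for every $\beta>1$. A count of edge crossings expresses the speed as a ratio of two expectations. Enlarging the tree raises the numerator and lowers the denominator.
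\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}\label{Intro}

Let $P$ be a probability measure on $\{1,2,\ldots\}$, let $Z$ have law $P$, and let GW$(P)$ be the Galton-Watson tree with this progeny distribution. We write $o$ for the root, $|x|$ for the level of a vertex $x$, and $x_*$ for its parent. Fix $\beta>0$. From a vertex $x\neq o$ with $k$ children, the $\beta$-biased walk $(X_n)_{n\geq0}$ moves to $x_*$ with probability $1/(1+\beta k)$ and to each child with probability $\beta/(1+\beta k)$. From $o$, where it starts, it moves to a uniformly chosen child. The symbol $\E$ averages over both trees and walks.

Lyons, Pemantle and Peres \cite{LPP96} proved that, for $\beta>1/\E[Z]$, the speed
\begin{equation}\label{speed}
v(\beta,P):=\lim_{n\to\infty}\frac{|X_n|}{n}
\end{equation}
exists almost surely and is constant. This needs no moment assumption if $\beta>1$, or more generally if $Z\geq d$ and $\beta d>1$; see \cite[Proposition 3.1 and Section 7.1]{BFS}. The existence of the speed is the only result about these walks that we use without proof.

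Ben Arous, Fribergh and Sidoravicius \cite{BFS} showed that $v$ increases with $\beta$ when $\beta$ is large, and asked whether it also increases with $P$. Write $P_1\succ P_2$ if $P_1$ stochastically dominates $P_2$ and $P_1\neq P_2$. Mehrdad, Sen and Zhu gave the following answer.

\begin{theorem*}[{\cite[Theorem 1]{MSZ}}]
Let $P_1\succ P_2$ be laws on the positive integers, and let $\delta>0$. Then $v(\beta,P_1)>v(\beta,P_2)$ for all $\beta>\beta_0:=\max\{\beta_1,\frac{23}{4}+\delta\}$.
\end{theorem*}

Here $\beta_1$ is given by an expression in $P_1$, $P_2$ and $\delta$ whose form will not matter. Their proof couples the two walks with a third walk on $\mathbb Z$, and estimates the probabilities of the different ways in which they can separate before a common regeneration time.

We shall couple only the trees. What makes this sufficient is A\"{\i}d\'ekon's formula for the speed, in the symmetric form due to Rousselin (see also \cite[Section 2]{Sch}).

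\begin{theorem*}[\cite{Aid,Rou}]
Suppose that $1<\E[Z]<\infty$ and $\beta>1/\E[Z]$. Give the root a parent, let $R$ be the probability, given the tree, that the walk from the root ever reaches that parent, and let $R'$ be an independent copy of $R$. Then
\begin{equation}\label{formula}
v(\beta,P)=\E\left[\frac{(1-R)(1-R')}{1-\beta RR'}\right]\bigg/\,\E\left[\frac{1-RR'}{1-\beta RR'}\right].
\end{equation}
\end{theorem*}

We do not assume this theorem, whose proof in \cite{Aid} passes through the limit law of the tree seen from the walker. For $\beta>1$ we derive \eqref{formula} directly, with no moment assumption, by counting edge crossings. The weight and the exchange of subtrees used in Lemma \ref{FormulaLemma} are not new. They come from the stationary measure for the harmonic flow found by Lin \cite{Lin} and Rousselin \cite{Rou}, which for $\beta=1$ goes back to \cite{LPP95}. Schwarzfischer \cite{Sch} recently combined \eqref{formula} with a similar symmetry to prove monotonicity in the bias when $Z\geq4$. Our contribution is the short route to \eqref{formula}, and the observation that its two integrands are monotone in opposite directions. We are not aware of an earlier use of this observation to compare progeny distributions.

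Section \ref{MainResults} states the results, Section \ref{Construction} sets up the walk and the coupled trees, and Section \ref{Proofs} contains the proofs.

\subsection{Main Results}\label{MainResults}

\begin{theorem}\label{MainThm}
Let $P_1\succ P_2$ be laws on the positive integers, with finite or infinite means. Then $v(\beta,P_1)>v(\beta,P_2)$ for every $\beta>1$.
\end{theorem}

\begin{remark}
Since $\beta_0>23/4$, Theorem \ref{MainThm} contains the theorem of \cite{MSZ}, whatever the value of $\beta_1$. The conclusion also holds at $\beta=1$, by the identity $v(1,P)=\E[(Z-1)/(Z+1)]$ of \cite{LPP95}. We do not settle the general case $\beta<1$.
\end{remark}

For trees in which every vertex has at least $d$ children, \cite{MSZ} gives a threshold that is larger than $23/(4d)$. Our argument improves this as well.

\begin{corollary}\label{MinDegree}
Let $d\geq1$, and let $P_1\succ P_2$ be laws on $\{d,d+1,\ldots\}$. Then $v(\beta,P_1)>v(\beta,P_2)$ for every $\beta>(2d-1)/d^2$.
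\end{corollary}

\section{Constructing the Walk and the Trees}\label{Construction}

All trees are rooted, locally finite and without leaves. For a tree $T$, let $T_x$ be the subtree formed by $x$ and its descendants. The subtrees at the children of the root are called $T_1,T_2,\ldots$, and $\sum_i$ denotes a sum over these children.

Attach a parent $o_*$ to the root, at level $-1$. From now on the walk treats $o$ like any other vertex, and always steps from $o_*$ to $o$. Put
\[
r(T):=\text{the probability that the walk from $o$ ever hits $o_*$},\qquad y(T):=1-r(T).
\]
For a nonnegative measurable function $f$ on trees, define
\[
(Mf)(T):=\beta\,r(T)\sum_i f(T_i).
\]
Let $P^T$ and $E^T$ refer to the walk on the fixed tree $T$ started at $o_*$. For $n\geq0$, let $N_n$ be the number of its steps between levels $n-1$ and $n$, in either direction. Deleting the $N_0$ steps along the added edge leaves the walk of Section \ref{Intro}. Lemma \ref{CrossingLemma} shows that $N_0$ is finite, so the two walks have the same speed.

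Given $P_1\succ P_2$, choose random variables $Z_1\geq Z_2$ with laws $P_1$ and $P_2$. Give each finite word $u$ of positive integers an independent copy $(Z_1(u),Z_2(u))$ of this pair. For $j=1,2$, grow $T^{(j)}$ from the empty word by letting the children of $u$ be $u1,\ldots,uZ_j(u)$. Then $T^{(j)}$ is distributed as GW$(P_j)$ and $T^{(2)}\subseteq T^{(1)}$. Since $P_1\neq P_2$, with positive probability the root has more children in $T^{(1)}$ than in $T^{(2)}$.

\section{Proofs}\label{Proofs}

The inverse of the speed is the long-run average of the crossing numbers $N_n$. The idea is to weight the tree so that all the $N_n$ have the same mean, which can then be read off at $n=0$. We assume $\beta>1$ until the proof of Corollary \ref{MinDegree}, and begin with some standard facts about $r$.

\begin{lemma}\label{ReturnLemma}
Every tree $T$ satisfies $0<r(T)\leq1/\beta$ and
\begin{equation}\label{recursion}
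\frac1{r(T)}=1+\beta\sum_i y(T_i),\qquad\text{that is,}\qquad My=y.
\end{equation}
If $S\subseteq T$ are trees with the same root, then $r(T)\leq r(S)$. The inequality is strict if the root has more children in $T$ than in $S$.
\end{lemma}

\begin{proof}
Let $r_n(T)$ be the probability that the walk from $o$ hits $o_*$ before level $n$, so that $r_0=0$ and $r_n\uparrow r$. If $o$ has $k$ children, conditioning on the first step gives
$(1+\beta k)\,r_{n+1}(T)=1+\beta\sum_i r_n(T_i)\,r_{n+1}(T)$, or
\[
\frac1{r_{n+1}(T)}=1+\beta\sum_i\bigl(1-r_n(T_i)\bigr).
\]
By induction, $r_n(T)\leq1/\beta$ and $r_n(T)\leq r_n(S)$. Let $n\to\infty$. Strictness follows from \eqref{recursion}, in which each additional child contributes a positive term.
\end{proof}

\begin{lemma}\label{CrossingLemma}
For every tree $T$ and all integers $n,j\geq0$,
\[
P^T(N_n\geq2j)\leq\beta^{-j}\qquad\text{and}\qquad y(T)\,E^T[N_n]=\bigl(M^n(1+r)\bigr)(T).
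\]
\end{lemma}

\begin{proof}
After a step $x_*\to x$ with $|x|=n$, the walk can return to level $n-1$ only by the step $x\to x_*$. Given the past, it does so with probability $r(T_x)\leq1/\beta$. The event $\{N_n\geq 2j\}$ requires $j$ such returns, which proves the first claim.

Let $a(x)<\infty$ be the expected number of steps $x_*\to x$. By the same observation, the expected number of steps $x\to x_*$ is $r(T_x)a(x)$. Hence
\[
E^T[N_n]=\sum_{|x|=n}a(x)\bigl(1+r(T_x)\bigr).
\]
At each visit to $x$, a step to a given child $z$ is $\beta$ times as likely as a step to $x_*$, so $a(z)=\beta\,r(T_x)a(x)$. Therefore, for all $f\geq0$ and $k\geq0$,
\[
\sum_{|z|=k+1}a(z)f(T_z)=\sum_{|x|=k}a(x)\,(Mf)(T_x).
\]
Applying this $n$ times gives $E^T[N_n]=a(o)\bigl(M^n(1+r)\bigr)(T)$. Finally, the step $o_*\to o$ is taken at the start and after each step $o\to o_*$. Thus $a(o)=1+r(T)a(o)$, and $a(o)=1/y(T)$.
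\end{proof}

\begin{lemma}\label{FormulaLemma}
Formula \eqref{formula} holds for every $\beta>1$ and every law $P$ on the positive integers.
\end{lemma}

\begin{proof}
Let $T,T'$ be independent copies of GW$(P)$, put $R=r(T)$ and $R'=r(T')$, and run the walk on $T$. Note that $\beta RR'\leq1/\beta<1$. For $f\geq0$ define
\[
L(f):=\E\left[\frac{f(T)\,y(T')}{1-\beta RR'}\right].
\]
We claim that $L(Mf)=L(f)$. Let $Z$ be the number of children of the root of $T$, and set $T_0:=T'$. By \eqref{recursion},
\[
D:=\frac{1-\beta RR'}{R}=\frac1R-\beta\bigl(1-y(T_0)\bigr)=1-\beta+\beta\sum_{i=0}^{Z}y(T_i).
\]
Given $Z$, the trees $T_0,\ldots,T_Z$ are i.i.d., and $D$ is symmetric in them. Exchanging $T_0$ with $T_i$ in the $i$th summand below, we get
\[
L(Mf)=\E\left[\frac\beta D\sum_{i=1}^Z f(T_i)\,y(T_0)\right]
=\E\left[\frac\beta D\sum_{i=1}^Z y(T_i)\,f(T_0)\right]
=\E\left[\frac{(My)(T)\,f(T')}{1-\beta RR'}\right].
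\]
This equals $L(f)$, because $My=y$ and $(T,T')$ has the same law as $(T',T)$.

Consider now the bounded positive weight $W:=y(T)y(T')/(1-\beta RR')$. Lemma \ref{CrossingLemma} and the claim give, for every $n\geq0$,
\begin{equation}\label{constant}
\E[WN_n]=L\bigl(M^n(1+r)\bigr)=L(1+r)=\E\left[\frac{1-RR'}{1-\beta RR'}\right].
\end{equation}
For the last equality, write $(1+R)(1-R')=(1-RR')+(R-R')$; the second term contributes zero by symmetry.

It remains to average over $n$. All the $N_n$ are almost surely finite, so the level of the walk tends to infinity. The sum $N_0+\cdots+N_n$ lies between the times of the first and the last visit to level $n$. Applying \eqref{speed} along these two sequences of times, we obtain
\[
\frac{N_0+\cdots+N_n}{n+1}\longrightarrow\frac1{v(\beta,P)}\qquad\text{almost surely}.
\]
These averages are bounded in $L^2$, by the tail bound of Lemma \ref{CrossingLemma}. So the limit is finite and the convergence holds in $L^1$. Hence $\E[W]/v(\beta,P)$ equals the right side of \eqref{constant}, which is \eqref{formula}.
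\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The two integrands in \eqref{formula} are given by
\[
F(s,t):=\frac{(1-s)(1-t)}{1-\beta st},\qquad G(s,t):=\frac{1-st}{1-\beta st}.
\]
On $(0,1/\beta]^2$ these functions are symmetric, positive and bounded, and
\begin{equation}\label{derivatives}
\frac{\partial F}{\partial s}=-\frac{(1-t)(1-\beta t)}{(1-\beta st)^2},\qquad
\frac{\partial G}{\partial s}=\frac{(\beta-1)\,t}{(1-\beta st)^2}.
\end{equation}
So in each variable $F$ is nonincreasing and $G$ is strictly increasing.

Take the coupled trees $T^{(2)}\subseteq T^{(1)}$ of Section \ref{Construction}. Put $R_j=r(T^{(j)})$, and let $(R_1',R_2')$ be an independent copy of $(R_1,R_2)$. By Lemma \ref{ReturnLemma}, these variables lie in $(0,1/\beta]$ and satisfy $R_1\leq R_2$ and $R_1'\leq R_2'$, and $R_1<R_2$ has positive probability. Lemma \ref{FormulaLemma} now gives
\[
v(\beta,P_1)=\frac{\E[F(R_1,R_1')]}{\E[G(R_1,R_1')]}>\frac{\E[F(R_2,R_2')]}{\E[G(R_2,R_2')]}=v(\beta,P_2).\qedhere
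\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{MinDegree}]
Put $\rho:=1/(\beta d)$, so that $\rho<d/(2d-1)\leq1$. When every vertex has at least $d$ children, the induction in Lemma \ref{ReturnLemma} gives $r\leq\rho$, because $1+\beta d(1-\rho)=1/\rho$. Hence also $\beta RR'\leq\rho$. Apart from the existence of the speed, the three lemmas used $\beta>1$ only to keep $r$ and $\beta RR'$ bounded away from $1$. They therefore hold for these trees, with the bounds $1/\beta$ and $\beta^{-j}$ replaced by $\rho$ and $\rho^j$. With $H:=G-F$, formula \eqref{formula} reads
\[
\frac1{v(\beta,P)}=1+\frac{\E[H(R,R')]}{\E[F(R,R')]},\qquad H(s,t)=\frac{s(1-t)+t(1-s)}{1-\beta st}.
\]
On $(0,\rho]^2$ both $F$ and $H$ are positive and bounded. By \eqref{derivatives}, $F$ is still nonincreasing there, and $\partial H/\partial s=(1-2t+\beta t^2)/(1-\beta st)^2$. The polynomial $1-2t+\beta t^2$ decreases on $(0,\rho]$, and its value at $\rho$ is $1-(2d-1)/(\beta d^2)>0$. So $H$ is strictly increasing in each variable, and the same coupling gives $1/v(\beta,P_1)<1/v(\beta,P_2)$.
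\end{proof}

\end{document}
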